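\documentclass[cleveref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\dF}{d_{\mathrm{F}}}

\title{A simple exact algorithm for the $L_1$-geodesic Fr\'echet distance between boundary curves, via Monge matrices}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{$L_1$-geodesic Fr\'echet distance via Monge matrices}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[100]{Theory of computation~Computational Geometry}
\keywords{Fr\'echet distance, geodesic, simple polygon, Monge matrix}

\begin{document}
\maketitle

\begin{abstract}
Van der Horst, van Kreveld, Ophelders and Speckmann compute the $L_1$-geodesic Fr\'echet distance between two interior-disjoint curves, with $n$ and $m$ vertices, on the boundary of a simple $k$-gon in $\bigO(k \log nm + (n+m)(\log^2 nm \log k + \log^4 nm))$ time. We give a short proof of their theorem, based on a single recursion in a Monge matrix. The running time improves to $\bigO(k + (n+m)\log^3 nm)$.
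\end{abstract}

\section{Introduction}

The algorithmic study of the Fr\'echet distance began with Alt and Godau~\cite{AG}, who compute it in $\bigO(nm\log nm)$ time for polygonal curves with $n$ and $m$ vertices. The strong exponential time hypothesis rules out strongly subquadratic algorithms in the plane~\cite{Bri} and even on the line~\cite{BOS}. A much faster exact algorithm therefore needs additional structure.

A simple polygon, with distances measured along shortest paths, can supply this structure. For arbitrary curves in the polygon, the algorithm of Cook and Wenk~\cite{CW} takes near-quadratic time. For two curves that together form the boundary, near-linear time suffices for a $2$-approximation~\cite{EGHMM} and also for a $(1+\varepsilon)$-approximation~\cite{HKOSapx}. Van der Horst, van Kreveld, Ophelders and Speckmann~\cite{HKOS} obtained an exact near-linear algorithm for boundary curves when lengths are measured in the $L_1$-norm. They partition the parameter space with two nested recursions, propagate reachability through the parts with an algorithm for separated one-dimensional curves, and use the resulting decision procedure to search a Cartesian sum of candidate values.

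We reprove their theorem without any of these steps. We write the Fr\'echet distance as the cost of a bottleneck path in a Monge matrix, and compute that cost directly from two identities.

\subparagraph*{Preliminaries.}
Let $P$ be a simple polygon with $k$ vertices, and let $d(p,q)$ be the least $L_1$-length of a path in $P$ from $p$ to $q$. We parameterize polygonal curves $R\colon[1,n]\to\partial P$ and $B\colon[1,m]\to\partial P$ with their vertices at the integers, and linearly in between. Repeating a vertex if necessary, we have $n,m\ge2$. Put
\[
 D(x,y)=d(R(x),B(y)).
\]
A \emph{matching} is a path from $(1,1)$ to $(n,m)$ that is non-decreasing in both coordinates. Its \emph{cost} is the maximum of $D$ along it, and the \emph{Fr\'echet distance} $\dF(R,B)$ is the least cost of a matching. The unit squares $[i,i+1]\times[j,j+1]$ with integer $i,j$ are called \emph{cells}.

We work in the real RAM and use two published results on shortest paths. Both sources are also used in~\cite{HKOS}, the first implicitly.
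\begin{description}
\item[(F1)] The Euclidean shortest path between two points of $P$ is also shortest under the norm $\alpha|x|+\beta|y|$, for all $\alpha,\beta>0$ (Hershberger and Snoeyink~\cite{HSn}). This is usually quoted for $\alpha=\beta=1$. The general case is the same statement for a rescaled polygon, as rescaling the axes keeps a taut path taut.
\item[(F2)] Given $s$ points in $P$, after $\bigO(k+s\log k)$ preprocessing time, the distance $d$ between any two of them can be reported in $\bigO(1)$ time (Bae and Wang~\cite{BW}).
\end{description}

\subparagraph*{Problem statement and results.}
As in~\cite{HKOS}, the curves $R$ and $B$ are simple and interior-disjoint, with $R$ running clockwise along $\partial P$ and $B$ counter-clockwise. We compute $\dF(R,B)$ exactly and deterministically in $\bigO(k+(n+m)\log^3 nm)$ time (\cref{thm:main}). This implies the bound of~\cite{HKOS}.

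\subparagraph*{Algorithmic outline.}
We start with the matrix problem and turn to geometry last. \Cref{sec:monge} introduces Monge matrices and a search tree for them. In \cref{sec:staircases}, a subproblem asks for the cheapest monotone path that joins two given columns and visits a given row. If the minimum or maximum of that row lies strictly between the two columns, we split the subproblem there. Otherwise we skip rows until either a split is possible or the answer is known. No column is used for two splits, so there are only linearly many subproblems. In \cref{sec:frechet} we apply this to the matrix of distances between the vertices and edges of $R$ and those of $B$.

Several ingredients have precedents. The Monge property of geodesic distances between boundary points is classical; see, e.g.,~\cite{HSu}. Our search tree is a pared-down version of one by Kaplan, Mozes, Nussbaum and Sharir~\cite{KMNS}. Splitting at a row minimum is a matrix analogue of the nearest neighbor fans of~\cite{HKOSapx}, and is related to the greedy steps of Bringmann and K\"unnemann~\cite{BK}. When joining two paths we use submodularity to remove backward steps, as Brightwell and Winkler~\cite{BrW} do in greater generality. The monotone choice of minimizers in \cref{lem:discrete} follows Topkis~\cite{Top}. Finally, \cref{lem:cell} is a counterpart of the observation in~\cite{HKOS} that the distance to a horizontal chord has constant complexity along an edge.

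\section{Monge matrices}
\label{sec:monge}

In this section and the next, $M$ is a real matrix with $n$ columns and $m$ rows, each entry of which can be evaluated in constant time. We write $N=n+m$. The entry in column $i$ and row $j$ is $M(i,j)$. Columns are numbered from left to right and rows from bottom to top. The matrix is \emph{Monge} if
\begin{equation}\label{eq:monge}
 M(i,j)+M(i',j')\le M(i,j')+M(i',j)\qquad\text{for all } i\le i',\ j\le j'.
\end{equation}
Equivalently, $M(i+1,j)-M(i,j)$ is non-increasing in $j$ for every $i$. The property is preserved by transposition and by rotation through $180^\circ$. Mostly we need only the following consequence, for $i\le i'$:
\begin{equation}\label{eq:mono}
\begin{aligned}
 M(i,j)\ge M(i',j)&\ \Longrightarrow\ M(i,y)\ge M(i',y)\text{ for all } y\ge j,\\
 M(i,j)\le M(i',j)&\ \Longrightarrow\ M(i,y)\le M(i',y)\text{ for all } y\le j.
\end{aligned}
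\end{equation}

A \emph{range query} specifies a contiguous part of one row or one column, and asks for the positions of a minimum and a maximum in it.

\begin{lemma}\label{lem:range}
After $\bigO(N\log^2N)$ preprocessing time, a range query in a Monge matrix takes $\bigO(\log^2N)$ time.
\end{lemma}
\begin{proof}
Consider minima in rows. Build a balanced binary tree whose leaves are the columns. At an inner node, say that the right child \emph{wins} row $j$ if its minimum in that row is at most that of the left child. By~\eqref{eq:mono} it then wins all higher rows. We store the lowest row that it wins, if any. With these thresholds we can descend from any node to its minimum in any row in $\bigO(\log N)$ time. We compute the thresholds bottom-up by binary search, in $\bigO(\log^2N)$ time each. A query range is the union of $\bigO(\log N)$ nodes.

For maxima, negate $M$ and reverse the order of its rows, which gives a Monge matrix again. For queries in columns, transpose $M$.
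\end{proof}

\section{Computing cheapest staircases}
\label{sec:staircases}

Let $M$ be Monge. A \emph{staircase} is a sequence of positions in which each step goes one column to the right or one row up. Its \emph{cost} is its largest entry. For columns $l<r$ and a row $j$, define
\[
 F(l,r,j)=\text{the least cost of a staircase from column $l$ to column $r$ that visits row $j$,}
\]
and put $F(l,r,m+1)=\infty$. A staircase visits row $j$ exactly when it starts in a row at most $j$ and ends in a row at least $j$.

Row $j$ is \emph{rising} on $[l,r]$ if $M(l,j)\le M(x,j)\le M(r,j)$ for all $l\le x\le r$. It is \emph{falling} if the reverse inequalities hold, and \emph{mixed} if it is neither rising nor falling. Rotating the matrix through $180^\circ$ maps staircases to reversed staircases and exchanges rising and falling rows. All appeals to symmetry in this section refer to this rotation.

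\subsection{Splitting at a column}

Our first identity handles mixed rows, which have a minimum or a maximum strictly between $l$ and $r$.

\begin{lemma}\label{lem:split}
Let $l<i<r$, and write $F=F(l,r,j)$, $F_1=F(l,i,j)$ and $F_2=F(i,r,j)$.
\begin{enumerate}[(a)]
\item If $M(i,j)$ is a maximum of row $j$ on $[l,r]$, then $F=\min\{F_1,F_2\}$.
\item If $M(i,j)$ is a minimum of row $j$ on $[l,r]$, then $F=\max\{F_1,F_2\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S$, $S_1$ and $S_2$ be staircases attaining $F$, $F_1$ and $F_2$. Say that $S_1$ ends at $(i,j_1)$ and $S_2$ starts at $(i,j_2)$, so that $j_2\le j\le j_1$. Let $(i,z)$ be a position of $S$ in column $i$. By symmetry assume $z\ge j$. The part of $S$ up to $(i,z)$ then shows that $F_1\le F$.

(a) It remains to show $F\le F_1$ and $F\le F_2$. By~\eqref{eq:mono} we have $M(x,j_1)\le M(i,j_1)$ for $i\le x\le r$. So $S_1$ extends along row $j_1$ to column $r$ at no extra cost. Symmetrically, $S_2$ extends backwards along row $j_2$ to column $l$.

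(b) The staircase $S$ visits each row $y\in[j,z]$ in some column $x\le i$, and $M(i,y)\le M(x,y)\le F$ by~\eqref{eq:mono}. Going up from $(i,j)$ to $(i,z)$ and then following $S$ therefore shows that $F_2\le F$.

It remains to show $F\le\max\{F_1,F_2\}$. Choose $w\in[j_2,j_1]$ minimizing $M(i,w)$. Move every position $(x,y)$ of $S_1$ with $y>w$, and every position $(x,y)$ of $S_2$ with $y<w$, to $(x,w)$. In both cases $y\in[j_2,j_1]$, and~\eqref{eq:monge} gives
\[
 M(x,w)\le M(x,y)+M(i,w)-M(i,y)\le M(x,y).
\]
After deleting repeated positions, the two sequences join at $(i,w)$ into a staircase from column $l$ to column $r$ of cost at most $\max\{F_1,F_2\}$. It starts no higher than $S_1$ and ends no lower than $S_2$, so it visits row $j$.
\end{proof}

\subsection{Skipping rows}

Our second identity moves a subproblem up, past a block of rising rows. Its symmetric version moves a subproblem down, past falling rows. To keep these moves from undoing each other we use a mild condition, which we remove in \cref{lem:corner}. Call $M$ \emph{layered} if, of any two consecutive rows, one is entrywise at most the other.

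\begin{lemma}\label{lem:skip}
Suppose that rows $j,\dots,t$ are rising on $[l,r]$. Put
\[
 A(w)=\max_{j\le y\le w}M(l,y)\qquad\text{and}\qquad G=\min_{j\le w\le t}\max\{A(w),M(r,w)\}.
\]
Then
\begin{equation}\label{eq:skip}
 F(l,r,j)=\min\bigl\{G,\ \max\{A(t),F(l,r,t+1)\}\bigr\}.
\end{equation}
If $M$ is layered and row $t+1$ is falling on $[l,r]$, then~\eqref{eq:skip} also holds with $M(l,t+1)$ in place of $F(l,r,t+1)$.
\end{lemma}
\begin{proof}
For $j\le w\le t$, going up from $(l,j)$ to $(l,w)$ and then right to $(r,w)$ costs $\max\{A(w),M(r,w)\}$. A staircase attaining $F(l,r,t+1)$ either visits row $j$ already, or can be extended down column $l$ to row $j$ through entries at most $A(t)$. This proves ``$\le$''.

Conversely, let a staircase attaining $F(l,r,j)$ end at $(r,w)$. It visits rows $j,\dots,w$. Rising rows have their minimum in column $l$, so its cost is at least $A(\min\{w,t\})$. If $w\le t$, its cost is thus at least $\max\{A(w),M(r,w)\}\ge G$. If $w>t$, it visits row $t+1$ and costs at least $\max\{A(t),F(l,r,t+1)\}$. This proves ``$\ge$''.

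Now let $M$ be layered and row $t+1$ falling. Then $F(l,r,t+1)$ lies in the interval $Z=[M(r,t+1),M(l,t+1)]$, because the staircase must visit row $t+1$ and may run entirely along it. Substitute any $\zeta\in Z$ for $F(l,r,t+1)$ in the right-hand side of~\eqref{eq:skip}. If row $t+1$ is entrywise at most row $t$, then $\zeta\le M(l,t)\le A(t)$ and the result is $\min\{G,A(t)\}$. Otherwise $\zeta\ge M(r,t)$, so $\max\{A(t),\zeta\}\ge G$ and the result is $G$. In either case the result does not depend on $\zeta$.
\end{proof}

\subsection{The recursion}

The algorithm applies whichever of the two identities fits the current row.

\begin{lemma}\label{lem:recursion}
In a layered Monge matrix, any value $F(l,r,j)$ can be computed in $\bigO(N\log^3N)$ time.
\end{lemma}
\begin{proof}
A range query returns a minimum and a maximum of row $j$ on $[l,r]$, and so determines the type of the row. There are two cases.
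\begin{enumerate}
\item \emph{Row $j$ is mixed.} Then one of the two returned positions lies strictly between $l$ and $r$. We apply \cref{lem:split} there, with two recursive calls.
\item \emph{Row $j$ is rising or falling}, by symmetry rising. By~\eqref{eq:mono}, all rows below a rising row are rising, so binary search finds the highest rising row $t$. We apply \cref{lem:skip}. If $t=m$ or row $t+1$ is falling, no recursive call is needed. Otherwise we make one call, for the mixed row $t+1$.
\end{enumerate}
The second case needs $A(t)$ and $G$. Let $C(w)=\min_{j\le y\le w}M(r,y)$. Each value of $A$ or $C$ is one range query. As $A$ is non-decreasing, we have $G=\min_{j\le w\le t}\max\{A(w),C(w)\}$. As $C$ is non-increasing, this minimum is attained at the last $w$ with $A(w)\le C(w)$ or at the first $w$ with $A(w)>C(w)$. Binary search finds these rows. Hence each call makes $\bigO(\log N)$ range queries.

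The first case splits a column interval at an interior column, so it occurs fewer than $n$ times. A call of the second kind either ends its branch or leads to a call of the first kind. There are thus $\bigO(n)$ calls and $\bigO(n\log N)$ range queries in total, and \cref{lem:range} gives the bound.
\end{proof}

The \emph{bottleneck value} of a matrix is the least cost of a staircase from its bottom-left corner to its top-right corner. We express it as one value of $F$ by padding the matrix.

\begin{lemma}\label{lem:corner}
Given a Monge matrix $M$ and a number $K$ such that all entries lie in $[0,K)$, the bottleneck value of $M$ can be computed in $\bigO(N\log^3N)$ time.
\end{lemma}
\begin{proof}
Add the two columns
\[
 M(0,j)=M(1,j)+K(j-1)\qquad\text{and}\qquad M(n+1,j)=M(n,j)+K(m-j).
\]
Differences of consecutive columns remain non-increasing in $j$, so the matrix remains Monge. The only new entries less than $K$ are $M(0,1)=M(1,1)$ and $M(n+1,m)=M(n,m)$. Hence the original bottleneck value equals $F(0,n+1,1)$.

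Next, between each row $f$ and the row $g$ above it, insert their entrywise maximum $u$. The result is layered. It is Monge, because $u-f=\max\{g-f,0\}$ and $g-u=\min\{g-f,0\}$ are non-increasing from left to right, just as $g-f$ is. The value $F(0,n+1,1)$ does not change. Indeed, an old staircase crosses an inserted row at the maximum of two entries that it already contains. A new staircase turns into an old one, at no greater cost, when we move its positions in inserted rows down by one row and delete repetitions.

The padded matrix has $\bigO(N)$ rows and columns, and its entries can be evaluated on demand in constant time. Apply \cref{lem:recursion}.
\end{proof}

\section{Computing the Fr\'echet distance}
\label{sec:frechet}

We return to the curves $R$ and $B$, with $n$ and $m$ vertices. We first establish two properties of $D$, and then use them to pass to a matrix.

\subsection{The distance function}

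The first property is the only place where the relative position of the curves matters.

\begin{lemma}\label{lem:cross}
If $x\le x'$ and $y\le y'$, then $D(x,y)+D(x',y')\le D(x,y')+D(x',y)$.
\end{lemma}
\begin{proof}
The points $R(x),R(x'),B(y'),B(y)$ occur in this cyclic order on $\partial P$, possibly with coincidences. So a shortest path from $R(x)$ to $B(y')$ meets a shortest path from $R(x')$ to $B(y)$. Exchanging their tails at a common point gives paths from $R(x)$ to $B(y)$ and from $R(x')$ to $B(y')$ with the same total length.
\end{proof}

The second property is the only place where the $L_1$-norm matters.

\begin{lemma}\label{lem:cell}
On each cell, $D$ is the maximum of at most $16$ affine functions, and is therefore convex. After $\bigO(k+(n+m)\log k)$ preprocessing time, these functions can be found for any cell in $\bigO(1)$ time.
\end{lemma}
\begin{proof}
The $L_1$-length of a path is the sum of its total horizontal movement $h$ and its total vertical movement $v$. By (F1), a single path from $p$ to $q$ minimizes $\alpha h+\beta v$ for all $\alpha,\beta>0$. Letting $\alpha$ or $\beta$ tend to zero shows that it minimizes $h$ and $v$ separately. Call these minima $d_h(p,q)$ and $d_v(p,q)$. Both satisfy the triangle inequality, and $d=d_h+d_v$.

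Write $q_2$ for the vertical coordinate of a point $q$. We claim that for $p\in P$ and $q$ on a segment $\overline{ab}\subseteq\partial P$,
\begin{equation}\label{eq:edge}
 d_v(p,q)=\max_{c\in\{a,b\}}\bigl(d_v(p,c)-|q_2-c_2|\bigr).
\end{equation}
The triangle inequality gives ``$\ge$''. Equality is clear if $q\in\{a,b\}$ or $\overline{ab}$ is horizontal. Otherwise, extend a horizontal segment from $q$ into $P$ until it first hits $\partial P$. This chord separates $a$ from $b$. So for some $c\in\{a,b\}$, every path from $p$ to $c$ meets the chord. Such a path needs vertical movement at least $d_v(p,q)$ to reach the chord, since it could continue horizontally to $q$. It needs at least $|q_2-c_2|$ afterwards. This proves~\eqref{eq:edge}.

Now let $p=R(x)$ and $q=B(y)$ range over edges $e$ and $e'$. Applying~\eqref{eq:edge} once for each edge gives
\[
 d_v(p,q)=\max_{c,\,c'}\bigl(d_v(c,c')-|p_2-c_2|-|q_2-c'_2|\bigr),
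\]
where $c$ ranges over the endpoints of $e$ and $c'$ over those of $e'$. Neither $p_2-c_2$ nor $q_2-c'_2$ changes sign on the cell, so the four terms are affine in $(x,y)$. The same argument applies to $d_h$. Hence $D$ is the maximum of the $16$ pairwise sums.

To write down these functions we need $d_h$ and $d_v$ between curve vertices. Apply (F2) to $P$ and the $n+m$ curve vertices, and again to a copy stretched vertically by a factor $2$. The two structures report $d_h+d_v$ and $d_h+2d_v$, which determine $d_h$ and $d_v$.
\end{proof}

\subsection{From matchings to staircases}

List the parameter ranges of the vertices and edges of $R$ in order:
\[
 I_1=\{1\},\quad I_2=[1,2],\quad I_3=\{2\},\quad\dots,\quad I_{2n-1}=\{n\}.
\]
Define $J_1,\dots,J_{2m-1}$ for $B$ in the same way. Let $M(i,j)$ be the minimum of $D$ over the \emph{box} $I_i\times J_j$. Every box lies in a cell.

\begin{lemma}\label{lem:discrete}
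The matrix $M$ is Monge, and its bottleneck value is $\dF(R,B)$.
\end{lemma}
\begin{proof}
Let $i<i'$ and $j<j'$, and let $(x,y')$ and $(x',y)$ attain $M(i,j')$ and $M(i',j)$. Then $x\le x'$ and $y\le y'$, so \cref{lem:cross} gives
\[
 M(i,j)+M(i',j')\le D(x,y)+D(x',y')\le M(i,j')+M(i',j).
\]

Given a matching, traverse it while maintaining a box $I_i\times J_j$ that contains the current point, starting with $i=j=1$. Increment $i$ whenever $i<2n-1$ and the first coordinate has reached $\max I_i$, and treat $j$ likewise, making one increment at a time. This yields a corner-to-corner staircase all of whose boxes meet the matching. Its cost is at most that of the matching.

Conversely, take a corner-to-corner staircase of cost $\delta$. In each of its boxes choose, among the minimizers of $D$, one with the least coordinate sum. We claim that the chosen points are non-decreasing in both coordinates. Consider a step to the right, with chosen points $(x,y)\in I_i\times J_j$ and $(x',y')\in I_{i+1}\times J_j$. Clearly $x\le x'$. If $y'<y$, then
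\[
 D(x,y')\le D(x,y)+D(x',y')-D(x',y)\le D(x,y),
\]
by \cref{lem:cross} and because $(x',y)$ lies in the second box. As $(x,y')$ lies in the first box, this contradicts the choice of $(x,y)$. Upward steps are handled by exchanging the coordinates.

Joining consecutive chosen points by segments therefore gives a matching. Of two consecutive boxes one contains the other, so each segment lies in a cell. Its endpoints satisfy $D\le\delta$, and by \cref{lem:cell} so do all its points.
\end{proof}

Combining the two halves of the paper gives the theorem.

\begin{theorem}\label{thm:main}
For simple, interior-disjoint, oppositely oriented curves $R$ and $B$ with $n$ and $m$ vertices on the boundary of a simple $k$-gon, the $L_1$-geodesic Fr\'echet distance can be computed in $\bigO(k+(n+m)\log^3nm)$ time. In particular, it can be computed in $\bigO(k \log nm + (n+m)(\log^2 nm \log k + \log^4 nm))$ time.
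\end{theorem}
\begin{proof}
Perform the preprocessing of \cref{lem:cell}. An entry of $M$ is then the value of a linear program of constant size, and takes $\bigO(1)$ time to evaluate. All entries lie in $[0,K)$, where $K$ is one more than the $L_1$-length of $\partial P$. By \cref{lem:discrete,lem:corner} we obtain $\dF(R,B)$ in $\bigO(k+N\log k+N\log^3N)$ time in total, where $N=n+m\le nm$. Finally, $N\log k=N\log N+N\log(k/N)\le N\log N+k$.
\end{proof}

\begin{remark}
The full data structure of Kaplan et al.~\cite[Lemma~3.1]{KMNS} answers range queries in $\bigO(\log N)$ time after $\bigO(N\log N)$ preprocessing time. Using it instead of \cref{lem:range} lowers the bound of \cref{thm:main} to $\bigO(k+(n+m)\log^2nm)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AG} H.~Alt and M.~Godau. Computing the Fr\'echet distance between two polygonal curves. \emph{Int. J. Comput. Geom. Appl.}, 5:75--91, 1995.

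\bibitem{BW} S.~W. Bae and H.~Wang. $L_1$ shortest path queries in simple polygons. \emph{Theor. Comput. Sci.}, 790, 2019. arXiv:1809.07481.

\bibitem{BrW} G.~Brightwell and P.~Winkler. Submodular percolation. \emph{SIAM J. Discrete Math.}, 23(3), 2009.

\bibitem{Bri} K.~Bringmann. Why walking the dog takes time: Fr\'echet distance has no strongly subquadratic algorithms unless SETH fails. In \emph{Proc. FOCS}, 2014.

\bibitem{BK} K.~Bringmann and M.~K\"unnemann. Improved approximation for Fr\'echet distance on $c$-packed curves matching conditional lower bounds. \emph{Int. J. Comput. Geom. Appl.}, 27, 2017. arXiv:1408.1340.

\bibitem{BOS} K.~Buchin, T.~Ophelders, and B.~Speckmann. SETH says: Weak Fr\'echet distance is faster, but only if it is continuous and in one dimension. In \emph{Proc. SODA}, 2019.

\bibitem{CW} A.~F. Cook IV and C.~Wenk. Geodesic Fr\'echet distance inside a simple polygon. \emph{ACM Trans. Algorithms}, 7(1), 2010.

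\bibitem{EGHMM} A.~Efrat, L.~J. Guibas, S.~Har-Peled, J.~S.~B. Mitchell, and T.~M. Murali. New similarity measures between polylines with applications to morphing and polygon sweeping. \emph{Discrete Comput. Geom.}, 28(4), 2002.

\bibitem{HSn} J.~Hershberger and J.~Snoeyink. Computing minimum length paths of a given homotopy class. \emph{Comput. Geom.}, 4:63--97, 1994.

\bibitem{HSu} J.~Hershberger and S.~Suri. Matrix searching with the shortest-path metric. \emph{SIAM J. Comput.}, 26(6), 1997.

\bibitem{HKOSapx} T.~van der Horst, M.~van Kreveld, T.~Ophelders, and B.~Speckmann. The geodesic Fr\'echet distance between two curves bounding a simple polygon. arXiv:2501.03834, 2025.

\bibitem{HKOS} T.~van der Horst, M.~van Kreveld, T.~Ophelders, and B.~Speckmann. A near-linear time exact algorithm for the $L_1$-geodesic Fr\'echet distance between two curves on the boundary of a simple polygon. In \emph{Proc. WADS}, LIPIcs 349, article 37, 2025. arXiv:2504.13704.

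\bibitem{KMNS} H.~Kaplan, S.~Mozes, Y.~Nussbaum, and M.~Sharir. Submatrix maximum queries in Monge matrices and Monge partial matrices, and their applications. In \emph{Proc. SODA}, 2012.

\bibitem{Top} D.~M. Topkis. Minimizing a submodular function on a lattice. \emph{Oper. Res.}, 26(2):305--321, 1978.

\end{thebibliography}

\end{document}
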